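\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\E{\mathcal{E}}
\newcommand\kk{\mathfrak{k}}
\newcommand\w{\wedge}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Pic}{Pic}

\title{Type IIA structures on symplectic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gluing theorem for the type IIA structures of non-K\"ahler mirror symmetry. It applies to K\"ahler threefolds glued along anticanonical K3 surfaces, and of the two periods it requires only the real parts to agree. Using it we construct compact simply connected type IIA 6-manifolds with any prescribed $b_2\geq1$ and arbitrarily large $b_3$. Infinitely many of them have $b_2=1$ and are not homotopy equivalent to a K\"ahler manifold.
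\end{abstract}

\maketitle

\section{Introduction}

In the non-K\"ahler mirror symmetry of Lau, Tseng and Yau \cite{LTY}, the symplectic side is a \emph{type IIA} manifold. This is a symplectic 6-manifold with a compatible almost complex structure and a nowhere vanishing $(3,0)$-form whose real part is closed.

Compact examples are hard to find. Bedulli and Vannini \cite{BV} draw attention to this scarcity, and determine the mirrors of the known semi-flat completely solvable ones. The non-K\"ahler examples which they list all have infinite fundamental group. They are therefore far from the threefolds for which mirror symmetry was discovered, which are simply connected and have $b_2=1$.

The aim of this paper is to show that type IIA manifolds are plentiful in exactly this setting. Our main result is the following.

\begin{theorem}\label{main}
Let $k\geq0$ and $j\geq1$ be integers with $k<2j^2+6$.
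\begin{enumerate}
\item There are infinitely many homotopy types of compact simply connected type IIA $6$-manifolds $X$ with
$$b_2(X)=k+1,\qquad b_3(X)=64j^2-30k+228 .$$
\item Let $k=0$ and let $p\geq 3j^2+4$ be an integer. For infinitely many of these homotopy types, $H^2(X,\Z)$ is generated by a class $\lambda$ with $\int_X\lambda^3=24p$, and $X$ is not homotopy equivalent to any compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

Thus the Euler characteristic of simply connected type IIA manifolds is not bounded below. Even for $b_2=1$, each of $b_3$, the degree and the torsion of $H^3$ is unbounded. In particular the boundedness theorem of Koll\'ar and Matsusaka \cite{KM} has no type IIA analogue.

The symplectic manifolds are obtained by Gompf's sum \cite{Go}, and the point is to construct the 3-form. This is done by a general gluing theorem, Theorem \ref{glue} in section \ref{construction}. To glue two holomorphic volume forms along K3 surfaces one needs the two periods to agree. We show that for a type IIA structure the real parts suffice. After a hyperk\"ahler rotation the imaginary parts become K\"ahler forms for a single complex structure, and we interpolate between them linearly. The lattice spanned by the algebraic classes of the two sides may then have two positive directions instead of one. This second direction is what produces the unbounded families.

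As in \cite{LTY,FPPZ}, we allow the length of the $(3,0)$-form to vary. In \cite{BV} it is normalized to be constant, and we do not prove that this can be arranged for our examples. We do not construct their mirrors either, and we do not decide whether every compact symplectic 6-manifold with $c_1=0$ is of type IIA.

The construction owes much to earlier work. Matching by hyperk\"ahler rotation comes from the twisted connected sums of $G_2$ geometry \cite{Ko,CHNP}. The convexity used in the neck is a six-dimensional counterpart of that in Donaldson's $G_2$-cobordisms \cite{Do}, and circle-invariant structures were studied in \cite{CT}. The closest precedent for our examples is due to Hashimoto and Sano \cite{HS}. They glue blow-ups of $(\PP^1)^3$ by an automorphism of a K3 surface, and use \cite{KN} to obtain non-K\"ahler \emph{complex} Calabi--Yau threefolds with large $b_2$. We use the same end pieces and follow their topological computations. Our gluing maps, however, are not holomorphic, and unlike theirs they preserve a K\"ahler class.

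\section{Preliminaries}

\subsection{Type IIA structures}

Let $\omega$ be a symplectic form on a real vector space of dimension 6. A 3-form $\varphi$ is \emph{positive} if $\varphi=\Re\Omega$, where $\Omega$ is a nonzero $(3,0)$-form of a complex structure for which $\omega$ is a positive $(1,1)$-form. In this case $\omega\w\varphi=0$, that is, $\varphi$ is \emph{primitive}.

\begin{definition}
A \emph{type IIA structure} on a 6-manifold is a symplectic form $\omega$ together with a closed 3-form $\varphi$ which is positive at every point.
\end{definition}

The real parts of complex volume forms make up an open set of 3-forms. On this set $\varphi$ determines the complex structure smoothly, up to sign \cite{Hi}, and $\omega$ has type $(1,1)$ exactly when $\omega\w\varphi=0$. Therefore \emph{positivity is an open condition among the pairs with $\omega\w\varphi=0$.}

We shall also use that wedging with a symplectic form is an isomorphism $\Lambda^2\to\Lambda^4$ in dimension 6, and $\Lambda^1\to\Lambda^3$ in dimension 4.

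\begin{lemma}\label{linear}
Let $V^*=\langle\tau,\theta\rangle\oplus E^*$ with $\dim E=4$. Let $\kappa,\beta,\gamma\in\Lambda^2E^*$, with $\kappa$ nondegenerate, and put $\omega=\tau\w\theta+\kappa$.
\begin{enumerate}
\item Suppose that, for some complex structure on $E$, the form $\kappa$ is positive of type $(1,1)$ and $\beta+i\gamma$ is nonzero of type $(2,0)$. Then $\theta\w\beta+\tau\w\gamma$ is positive.
\item Whether $\theta\w\beta+a\,\tau\w\gamma$ is positive does not depend on $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form in (1) is $\Re\big((\theta-i\tau)\w(\beta+i\gamma)\big)$. For (2), apply the symplectic map $(\tau,\theta)\mapsto(a^{1/2}\tau,a^{-1/2}\theta)$ and multiply by $a^{1/2}$.
\end{proof}

\subsection{K3 surfaces}\label{k3}

Let $L$ be the K3 lattice, of signature $(3,19)$. A \emph{root} is an integral class of square $-2$. We recall the following facts, for which we refer to \cite{Hu}.

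\begin{enumerate}
\item[(a)] (Surjectivity of the period map.) Let $\beta,\gamma\in L_\R$ satisfy $\beta^2=\gamma^2>0$ and $\beta\cdot\gamma=0$. Then $\beta+i\gamma$ is the class of a holomorphic 2-form on a marked K3 surface $S$, and $\Pic S=L\cap\{\beta,\gamma\}^\perp$.
\item[(b)] The K\"ahler cone is a connected component of the set of real $(1,1)$-classes of positive square which are orthogonal to no root of $\Pic S$.
\item[(c)] (Global Torelli theorem.) A Hodge isometry which sends some K\"ahler class to a K\"ahler class is induced by a biholomorphism.
\item[(d)] Suppose that $S$ is projective and $\Pic S$ has no roots. Let $x\in\Pic S$ lie in the closure of the K\"ahler cone. If $x^2>0$, then $x$ is ample and base point free. If $x^2=0$ and $x$ is primitive, then $|x|$ is an elliptic pencil.
\item[(e)] (Yau's theorem and hyperk\"ahler rotation.) Let $\beta+i\gamma$ be a nonzero holomorphic 2-form. Every K\"ahler class contains a K\"ahler form $\kappa$ with $\kappa^2=c^2\beta^2$ for a constant $c>0$. Then $\kappa+ic\beta$ is a holomorphic 2-form for a second complex structure, and $\gamma$ is a K\"ahler form for it.
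\end{enumerate}

The linear algebra in (e) can be reversed. Suppose that at a point $\kappa+ic\beta$ is a nonzero $(2,0)$-form and $\gamma$ is a positive $(1,1)$-form. Then $\kappa$, $\beta$ and a suitable positive multiple of $\gamma$ satisfy the hypothesis of Lemma \ref{linear}(1).

\section{Known type IIA manifolds}

Every Calabi--Yau threefold is of type IIA. The compact non-K\"ahler examples that we know in the literature are of two kinds. The first consists of nilmanifolds and solvmanifolds \cite{CT,TV,FMOU}. The second consists of the twistor spaces of compact self-dual Einstein 4-manifolds of negative scalar curvature \cite{Xu}. A list is given in \cite[section 3]{BV}.

If one asks only for a symplectic form with $c_1=0$, many more constructions are available. They include conifold transitions \cite{STY}, sums and surgeries along 4-tori \cite{Ak,BK}, and resolutions of hyperbolic twistor orbifolds. By the last method Fine and Panov obtained every finitely presented fundamental group, as well as simply connected non-K\"ahler manifolds with $b_3=0$ and large $b_2$ \cite{FP}. These works do not construct a closed positive 3-form.

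\section{Blocks, symplectic sums and closed positive forms}\label{construction}

\begin{definition}
A \emph{block} is a compact complex threefold $Y$ with a K\"ahler class $\kk$ and a nowhere vanishing meromorphic 3-form $\Omega$, whose polar divisor is reduced and is a disjoint union of smooth K3 surfaces. These surfaces are the \emph{ends} of the block.
\end{definition}

For an end $S$, let $\kk_S$ be the restriction of $\kk$ and let $\nu_S$ be the first Chern class of the normal bundle. We normalize the residue $\Theta_S=\beta_S+i\gamma_S$ by requiring that
$$z\,\Omega=-i\,dz\w\Theta_S$$
along $S$, where $z$ is any local holomorphic defining function of $S$.

\begin{definition}
Two ends $S,S'$ are \emph{matched} by an isometry $\phi:H^2(S',\Z)\to H^2(S,\Z)$ if the following conditions hold.
\begin{enumerate}
\item[(M1)] $\phi(\nu_{S'})=-\nu_S$ and $\phi(\kk_{S'})=\kk_S$.
\item[(M2)] $\phi[\beta_{S'}]=-[\beta_S]$.
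\item[(M3)] The classes $g_+=[\gamma_S]$ and $g_-=-\phi[\gamma_{S'}]$ satisfy $g_+\cdot g_->0$. Moreover $(g_+\cdot\delta)(g_-\cdot\delta)>0$ for every root $\delta$ orthogonal to $\kk_S$ and $[\beta_S]$.
\end{enumerate}
\end{definition}

A holomorphic gluing would need $g_+=g_-$ in place of (M3).

The \emph{sum} of a family of blocks is formed by replacing each end with the unit circle bundle of its normal bundle, and identifying these boundary components in pairs. The identifications reverse the orientation of the fibres and cover diffeomorphisms of the ends.

\begin{theorem}\label{glue}
Consider finitely many blocks whose ends are divided into matched pairs. Then each matching isometry is induced by a diffeomorphism, and these can be chosen so that the sum $X$ has a type IIA structure $(\omega,\varphi)$. On the complement of the ends in each block, $\omega$ is a K\"ahler form in the class $\kk$. Outside an arbitrarily small neighbourhood of the gluing hypersurfaces, $\varphi=\Re\Omega$.
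\end{theorem}

\subsection{Straightening the 3-form near an end}

Fix a K\"ahler form $\omega$ on a block and an end $S$. Write $\kappa=\omega|_S$ and $\Theta_S=\beta+i\gamma$. Identify the normal bundle with the orthogonal complement of $TS$. Let $P\to S$ be its unit circle bundle, $r$ the norm on its fibres, and $t=r^2/2$. Let $\theta$ be any connection form on $P$, with integral $2\pi$ on the fibres, and put $F=d\theta$.

The symplectic neighbourhood theorem identifies a neighbourhood of $S$ with a disc bundle on which
\begin{equation}\label{model}
\omega=\kappa+d(t\theta)=dt\w\theta+\kappa+tF .
\end{equation}
The identification can be chosen with differential equal to the identity along $S$. We omit pull-backs from the notation.

\begin{lemma}\label{straight}
Suppose that $F\w\beta=0$. Let $\gamma(t)$ be a smooth family of closed $2$-forms on $S$ with $\gamma(0)=\gamma$ and $\gamma(t)\w(\kappa+tF)=0$. Then $\Re\Omega$ can be modified in an arbitrarily small punctured neighbourhood of $S$, so that it remains closed and positive and is equal to
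$$\varphi_0=\theta\w\beta+\frac{dt}{2t}\w\gamma(t)$$
for all small $t>0$.
\end{lemma}

\begin{proof}
The hypotheses show that $\varphi_0$ is closed and that $\omega\w\varphi_0=0$.

We work on $U=P\times[0,r_0]$, with $r$ as second coordinate and $r_0$ small. Let $\E$ be the algebra of forms generated over $C^\infty(U)$ by $dr$, $r\theta$ and the forms pulled back from $S$. It is the space of sections of the exterior algebra of a rank 6 bundle over $U$. We measure lengths using a fixed metric on this bundle. The form $\omega=dr\w r\theta+\kappa+tF$ is nondegenerate on it, also at $r=0$. The algebra $\E$ has the following properties.
\begin{enumerate}
\item[(i)] A smooth form on the disc bundle pulls back to $\E$. If its coefficients vanish on $S$, it pulls back to $r\E$.
\item[(ii)] $d(r\E)\subset\E$.
\item[(iii)] If $\alpha\in\E$ is closed, then $\alpha=\alpha_0+d(I\alpha)$. Here $\alpha_0$ is the restriction of $\alpha$ to $r=0$, which is a closed form pulled back from $S$, and $I\alpha=\int_0^r\iota_{\partial_r}\alpha\,dr\in r\E$.
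\end{enumerate}
The first two are immediate in polar coordinates. The third is the homotopy formula. The form $\alpha_0$ descends to $S$ because it is closed and has no $\theta$-component.

\smallskip
\emph{Step 1: the form $\alpha=\Re\Omega-\varphi_0$ belongs to $\E$.} Let $\zeta$ be a local unitary fibre coordinate and $z$ a holomorphic defining function of $S$. Then $z=b\,\zeta(1+rg)$, where $b$ is a nowhere zero local function on $S$ and $g$ is smooth on $U$. The smooth form $z\Omega$ equals $-ib\,d\zeta\w\Theta_S$ along $S$. By (i) the difference of these two forms lies in $r\E$, after complexification. Dividing by $z$ we get, modulo $\E$,
$$\Omega\equiv-i\frac{d\zeta}{\zeta}\w\Theta_S\equiv\Big(\theta-i\frac{dr}{r}\Big)\w\Theta_S .$$
Since $dt/2t=dr/r$ and $\gamma(t)-\gamma\in r^2\E$, the claim follows.

\smallskip
\emph{Step 2: potentials.} The form $\alpha$ is closed and primitive. As $b_3(S)=0$, we have $\alpha_0=d\sigma$ for a 2-form $\sigma$ on $S$.

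We may assume that $\kappa\w\sigma=0$. Indeed, after adding a constant multiple of $\kappa$ to $\sigma$, the form $\kappa\w\sigma$ is exact. It is then equal to $d(\kappa\w\sigma')$ for a 1-form $\sigma'$, and we replace $\sigma$ by $\sigma-d\sigma'$.

Put $\eta=\sigma+I\alpha\in\E$, so that $d\eta=\alpha$. The form $\omega\w\eta$ is closed, and its restriction to $r=0$ is $\kappa\w\sigma=0$. By (iii) we have $\omega\w\eta=d\xi$ with $\xi\in r\E$.

\smallskip
\emph{Step 3: the cut-off.} Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For large $T$ put $\chi(r)=\chi_0(2+T^{-1}\log r)$. Then $\chi=0$ for $r\leq e^{-2T}$ and $\chi=1$ for $r\geq e^{-T}$. Moreover $r|\chi'|+r^2|\chi''|=O(1/T)$.

Define $\eta_\chi$ by $\omega\w\eta_\chi=d(\chi\xi)$. The form $\varphi_0+d\eta_\chi$ is closed and primitive. It equals $\varphi_0$ for $r\leq e^{-2T}$ and $\Re\Omega$ for $r\geq e^{-T}$.

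We have $\eta_\chi=\chi\eta+\chi'\eta_1$, where $\eta_1\in r\E$ is defined by $\omega\w\eta_1=dr\w\xi$. Hence
$$d\eta_\chi=\chi\alpha+\chi'(dr\w\eta+d\eta_1)+\chi''dr\w\eta_1 .$$
By (ii), this gives $r|d\eta_\chi|=O(e^{-T}+1/T)$ on the region $r\leq e^{-T}$.

On the other hand, $r\varphi_0=r\theta\w\beta+dr\w\gamma(t)$ belongs to $\E$, and it is positive along the compact set $r=0$ by Lemma \ref{linear}(1). By openness, $r(\varphi_0+d\eta_\chi)$ is positive for $r\leq e^{-T}$ once $T$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}

\emph{Step 1: the K\"ahler forms.} On each block we choose $\omega\in\kk$ so that its restriction to every end is the form $\kappa$ of (e). This is possible by the following standard argument.

Let $\omega_0\in\kk$ be a K\"ahler form and let $s$ be a section of $-K_Y$ defining the union $D$ of the ends. Write $\kappa=\omega_0|_D+i\partial\bar\partial g$ and extend $g$ smoothly to $Y$. For large $B$, the function $g+B|s|^2$ is strictly $\omega_0$-plurisubharmonic on a closed neighbourhood of $D$. For small $\epsilon>0$, the same holds for $\epsilon\log|s|^2+B'$ on $Y\setminus D$. Choose $B'$ so that the second function exceeds the first on the boundary of the neighbourhood. A regularized maximum of the two functions is the required potential.

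\smallskip
\emph{Step 2: the gluing map.} Let $S,S'$ be a matched pair, and use primes for the forms on $S'$. By (M1) and (M2), the constant $c$ of (e) is the same for $S$ and $S'$. Rotate $S$ using $\Theta_S$, and rotate $S'$ using $-\Theta_{S'}$. We obtain K3 surfaces with holomorphic forms $\kappa+ic\beta$ and $\kappa'-ic\beta'$, and with K\"ahler forms $\gamma$ and $-\gamma'$.

By (M1) and (M2), $\phi$ is a Hodge isometry between the rotated surfaces. By (M3) and (b), it sends $[-\gamma']$ into the K\"ahler cone. Hence (c) gives a biholomorphism $f:S\to S'$ of the rotated surfaces with $f^*=\phi$. Cohomologous holomorphic 2-forms are equal, so
$$f^*\kappa'=\kappa,\qquad f^*\beta'=-\beta .$$
Furthermore $\gamma_+=\gamma$ and $\gamma_-=-f^*\gamma'$ are K\"ahler forms for the same complex structure on $S$, namely the one defined by $\kappa+ic\beta$. From now on we identify $S'$ with $S$ by means of $f$.

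\smallskip
\emph{Step 3: the symplectic form.} Let $\theta$ be the Chern connection of the normal bundle of $S$. Its curvature has type $(1,1)$ for the original complex structure, so $F\w\beta=0$.

By (M1), the circle bundle of $S'$ is isomorphic to $P$ with the circle action reversed. We give it the connection $\theta'=-\theta$. Apply \eqref{model} on both sides and put $t'=-t$. The two punctured neighbourhoods become the two halves of a neck $P\times(-t_0,t_0)$. On both halves the symplectic form is $dt\w\theta+\kappa+tF$. For small $t_0$ this form is smooth and nondegenerate on the whole neck. Doing this for every pair defines $(X,\omega)$.

\smallskip
\emph{Step 4: the two models.} The class of a normal bundle has type $(1,1)$. Hence $\gamma_\pm\w F$ has integral zero, and $\gamma_\pm\w F=d\mu_\pm$ for some 3-forms $\mu_\pm$ on $S$. For small $|t|$ define 1-forms $\ell_\pm(t)$ and closed 2-forms $\gamma_\pm(t)$ on $S$ by
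$$(\kappa+tF)\w\ell_\pm(t)=-\mu_\pm,\qquad \gamma_\pm(t)=\gamma_\pm+t\,d\ell_\pm(t).$$
Since $\gamma_\pm\w\kappa=0$, we obtain $\gamma_\pm(t)\w(\kappa+tF)=0$.

We now apply Lemma \ref{straight} to $S$ with the family $\gamma_+(t)$, and to $S'$ with the family $-\gamma_-(-t')$. This gives a closed positive form on the complement of the hypersurfaces $t=0$. For small $\pm t>0$ it is equal to
$$\theta\w\beta+\frac{dt}{2|t|}\w\gamma_\pm(t).$$

\smallskip
\emph{Step 5: interpolation.} For $s\in[0,1]$ consider the primitive form
$$\theta\w\beta+dt\w\big(s\gamma_+(t)+(1-s)\gamma_-(t)\big).$$
At $t=0$ the 2-form in brackets is a K\"ahler form for $\kappa+ic\beta$. So the 3-form is positive there, by Lemma \ref{linear} and the observation at the end of section \ref{k3}. By openness and compactness there is $\epsilon>0$ such that it is positive for all $|t|\leq\epsilon$ and all $s\in[0,1]$. We take $\epsilon$ so small that the formula of Step 4 holds for $0<|t|\leq\epsilon$.

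Choose smooth functions $a_\pm\geq0$ on $[-\epsilon,\epsilon]$ with $a_++a_->0$. We require that $(a_+,a_-)=(\frac1{2|t|},0)$ near $t=\epsilon$, and that $(a_+,a_-)=(0,\frac1{2|t|})$ near $t=-\epsilon$. On $P\times[-\epsilon,\epsilon]$ set
$$\varphi=\theta\w\beta+dt\w\big(a_+(t)\gamma_+(t)+a_-(t)\gamma_-(t)\big).$$
This form is closed, and it is positive by Lemma \ref{linear}(2). Near $t=\pm\epsilon$ it agrees with the form of Step 4. \qed

\begin{rem}
A condition like (M2) is necessary for forms with circle symmetry in the neck. Let $X$ be the sum of two blocks $Y,Y'$ with one end each. Let $\varphi$ be any closed positive form on $X$ which is invariant near $P\times\{0\}$. Its contraction with the generator of the circle action descends to a closed 2-form $\beta$ on $S$, and positivity gives $\beta^2>0$. If $x\in H^2(Y,\R)$, then $x\cup[\varphi]$ extends over a manifold bounded by $P$. Hence $2\pi\int_Sx\w\beta=\pm\int_Px\w\varphi=0$, and the same holds for $Y'$. So the images of $H^2(Y)$ and $H^2(Y')$ are both orthogonal to a class of positive square.
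\end{rem}

\section{Three blocks}\label{blocks}

Fix $j,k$ as in Theorem \ref{main} and an integer $d\geq1$. Let $p$ be a large integer, whose size will depend only on $j$ and $k$.

\subsection{The lattices}

Let $N=\langle h_1,h_2,h_3\rangle$, where $h_i^2=0$ and $h_i\cdot h_l=2$ for $i\neq l$. Let $M$ be the orthogonal sum of $N$ and $\langle v,v'\rangle$, where $v^2=v'^2=0$ and $v\cdot v'=2$. The signatures of $N$ and $M$ are $(1,2)$ and $(2,3)$.

All products in $M$ are even and all squares are divisible by 4. In particular \emph{$M$ has no roots}. Since $M$ is even, with signature $(2,3)$ and rank at most 11, it embeds primitively in $L$ \cite[Theorem 1.12.4]{Ni}. We fix such an embedding. Put
\begin{align*}
a&=h_1+h_2+h_3, & w&=ph_1+2h_2+h_3,\\
n&=h_1+3h_2-3h_3, & u&=jn+v+(9j^2-1)v'.
\end{align*}
We shall need the products
\begin{gather*}
a^2=12,\quad a\cdot h_1=4,\quad w^2=12p+8,\quad w\cdot a=4p+12,\quad w\cdot h_1=6,\\
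n^2=-36,\quad n\cdot a=4,\quad n\cdot h_1=n\cdot w=0,\quad u^2=-4 .
\end{gather*}

Let $\psi:N\to\Z$ be a nonzero linear form vanishing on the independent vectors $w$ and $2a-kh_1$. Define two primitive isometric embeddings $\iota_\pm:N\to M$ by
$$\iota_+(x)=x+d\,\psi(x)\,v',\qquad \iota_-(x)=x+\tfrac12(x\cdot u)\,u .$$
The second is the restriction of the reflection in $u$. Both embeddings fix $w$. Put $N_\pm=\iota_\pm(N)$ and
$$A_+=\iota_+(2a-kh_1)=2a-kh_1,\qquad A_-=\iota_-(2a)=2a+4ju .$$
Finally let $N_0$ be the primitive sublattice of $M$ spanned rationally by $w,A_+,A_-$.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item $N_+\cap N_-=\Z w$.
\item $N_++N_-$ has index $md$ in $M$, where the positive integer $m$ does not depend on $d$.
\item For large $p$, the lattice $N_0$ has signature $(1,2)$ and $(A_++A_-)\cdot w>0$. If $k=0$, it suffices that $p\geq3j^2+4$.
\item $(A_++A_-)^2=64j^2-32k+192>0$.
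\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\iota_+(x)=\iota_-(y)$. Comparing the coefficients of $v$ gives $y\cdot u=0$. It follows that $x=y$, $\psi(x)=0$ and $x\cdot n=0$. The kernel of $\psi$ is spanned rationally by $w$ and $A_+$, and $A_+\cdot n=8$. So $x$ is a multiple of the primitive vector $w$.

(2) The group $M/N_+$ is free on the classes of $u$ and $v'$. In this basis the class of $\iota_-(y)$ is that of $\iota_-(y)-\iota_+(y)$, namely $\big(\frac j2\,y\cdot n,\,-d\,\psi(y)\big)$. The two linear forms in $y$ are independent, by the proof of (1). Hence the index is finite and proportional to $d$.

(3) We have $w\cdot A_\pm=8p+O(1)$ and $w^2=O(p)$. Also $(A_+-A_-)^2=(kh_1+4ju)^2=-64j^2$. So the Gram determinant of $w,A_+,A_-$ is
$$-64p^2(A_+-A_-)^2+O(p),$$
which is positive for large $p$. A lattice of rank 3 with positive determinant which contains a vector of negative square has signature $(1,2)$.

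If $k=0$, then $N_0$ is spanned rationally by $w$, $a+ju$ and $u$, and $u$ is orthogonal to the first two. The signature is therefore $(1,2)$ when $w^2(a+ju)^2<(w\cdot a)^2$, that is, when $(3p+2)(j^2+3)<(p+3)^2$. This holds for $p\geq3j^2+4$. In this case $(A_++A_-)\cdot w=16p+48$.

(4) Expand $(4a-kh_1+4ju)^2$, using $a\cdot u=4j$ and $h_1\cdot u=0$.
\end{proof}

\subsection{The periods}

The lattice $M^\perp$ has signature $(1,16)$. Choose $\beta\in M^\perp_\R$ of positive square, outside countably many hyperplanes, so that
\begin{equation}\label{generic}
L\cap\beta^\perp=M .
\end{equation}

Let $\bullet\in\{+,0,-\}$. The orthogonal complement of $N_\bullet$ and $\beta$ has signature $(1,17)$. Choose in it a general vector $\gamma_\bullet$ with $\gamma_\bullet^2=\beta^2$. Then $M\cap\gamma_\bullet^\perp=N_\bullet$.

The three vectors $\gamma_\bullet$ have positive square and lie in the Lorentzian space $\{w,\beta\}^\perp$. So their products are nonzero. After changing the signs of $\gamma_\pm$ if necessary, we have
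\begin{equation}\label{signs}
\gamma_+\cdot\gamma_0>0,\qquad\gamma_0\cdot\gamma_->0 .
\end{equation}

By (a) there are marked K3 surfaces $S_\bullet$ with $\Pic S_\bullet=N_\bullet$, carrying holomorphic 2-forms $\Theta_\bullet$ of class $\beta+i\gamma_\bullet$. Their Picard lattices have no roots. By (b), either $w$ or $-w$ is ample on $S_\bullet$. Changing the signs of both the marking and $\Theta_\bullet$ if necessary, we may assume that $w$ is ample.

\subsection{The outer blocks}

The following fact is well known. We include the proof because we need it for every surface with Picard lattice $N$.

\begin{lemma}
The surface $S_\pm$ embeds in $(\PP^1)^3$ as a surface of type $(2,2,2)$, and the three hyperplane classes restrict to the classes $\iota_\pm(h_i)$.
\end{lemma}

\begin{proof}
The classes $\iota_\pm(h_i)$ are primitive and isotropic, and they have positive product with $w$. By (d) they define three elliptic pencils, hence a map $\Phi:S_\pm\to(\PP^1)^3$. The sum of any two of them is ample, so the three projections $S_\pm\to\PP^1\times\PP^1$ are finite of degree 2.

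Therefore $\Phi$ is finite. Either it has degree 1 onto a surface of type $(2,2,2)$, or it has degree 2 onto a surface of type $(1,1,1)$. A surface of type $(1,1,1)$ contains a fibre of $(\PP^1)^3\to\PP^1\times\PP^1$, which contradicts the finiteness of the projections.

So $\Phi$ is the normalization of an anticanonical surface. Both surfaces have trivial dualizing sheaf. Hence the conductor is trivial and $\Phi$ is an embedding.
\end{proof}

Let $Y_-=(\PP^1)^3$, with end $S_-$. Let $Y_+$ be the blow-up of $(\PP^1)^3$ along $k$ distinct smooth fibres of the first elliptic pencil of $S_+$. Its end is the proper transform of $S_+$, which we still call $S_+$.

In both cases the end is anticanonical, its normal bundle has class $A_\pm$, and the image of $H^2(Y_\pm,\Z)$ in $L$ is $N_\pm$. We scale the meromorphic volume forms so that their residues are $\Theta_+$ on $S_+$ and $-\Theta_-$ on $S_-$.

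If $x$ is a K\"ahler class of $(\PP^1)^3$, then $\iota_\pm(x)$ is the restriction of a K\"ahler class of $Y_\pm$. For $Y_+$ take $x+\epsilon kh_1-\epsilon\sum E_i$, where the $E_i$ are the exceptional divisors and $\epsilon>0$ is small. In particular, for small $s>0$ there are K\"ahler classes on $Y_\pm$ which restrict to $w-sA_\pm$.

\subsection{The middle block}

By Lemma \ref{lattice} and (d), the class $A_++A_-$ is ample and base point free on $S_0$. It is therefore represented by a smooth connected curve $C$.

The bundle $\PP(\mathcal O\oplus\mathcal O(A_+))\to S_0$ has two disjoint sections, whose normal bundles have classes $-A_+$ and $A_+$. Let $W$ be its blow-up along the copy of $C$ in the second section. Let $\pi:W\to S_0$ be the projection, and let $D_+,D_-$ be the proper transforms of the two sections. Then
$$-K_W=D_++D_-,\qquad \nu_{D_+}=-A_+,\qquad\nu_{D_-}=A_+-[C]=-A_- .$$
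The meromorphic volume form of $W$ is a multiple of $\frac{dz}z\w\Theta_0$, where $z$ is a linear fibre coordinate. Its two residues are opposite. We scale it so that they are $-\Theta_0$ on $D_+$ and $\Theta_0$ on $D_-$.

Over a point of $C$, the fibre of $\pi$ consists of two smooth rational curves. One of them meets $D_+$ transversally at one point and misses $D_-$, and the other does the opposite. Thus $-K_W$ is $\pi$-ample. For small $s>0$ the class $\pi^*w-sK_W$ is K\"ahler, and it restricts to $w-sA_\pm$ on $D_\pm$.

\section{Proof of Theorem \ref{main}}

\subsection{The type IIA structure}

Use the same small $s$ for the three blocks of section \ref{blocks}. Pair $S_+$ with $D_+$ and $S_-$ with $D_-$, by the isometries which the markings define.

Conditions (M1) and (M2) hold by construction, and the first part of (M3) is \eqref{signs}. By \eqref{generic}, a root orthogonal to $\beta$ would lie in $M$, and $M$ has no roots. So the second part of (M3) is vacuous. Theorem \ref{glue} now gives a compact type IIA manifold
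$$X=\widehat Y_+\cup\widehat W\cup\widehat Y_- ,$$
where a hat means that the ends have been replaced by circle bundles.

\subsection{The fundamental group}

The three blocks are simply connected. Hence the fundamental group of each piece of $X$ is normally generated by the fibres of its boundary components. The two rational curves lying over a point of $C$ show that both boundary fibres of $\widehat W$ bound discs in $\widehat W$. These fibres are identified with those of $\widehat Y_\pm$. By van Kampen's theorem, $X$ is simply connected.

\subsection{The cohomology}

We use integer coefficients. Collapsing the circles in the gluing hypersurfaces defines a map $q:X\to X_0$, where $X_0$ is the union of $Y_+,W,Y_-$ along two copies of the K3 surface. The sheaf $R^1q_*\Z$ is the constant sheaf on these two copies, and the higher direct images vanish. Since $H^1(X)=0$ and a K3 surface has no odd cohomology, the Leray spectral sequence gives exact sequences
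\begin{gather}
0\to\Z^2\to H^2(X_0)\to H^2(X)\to0,\label{h2}\\
0\to H^3(X_0)\to H^3(X)\to L\oplus L .\label{h3}
\end{gather}
The Mayer--Vietoris sequence of $X_0$ reads
\begin{multline*}
0\to H^2(X_0)\to H^2(Y_+)\oplus H^2(W)\oplus H^2(Y_-)\xrightarrow{\ \rho\ }L\oplus L\\
\to H^3(X_0)\to H^3(Y_+)\oplus H^3(W)\oplus H^3(Y_-),
\end{multline*}
and its last term is torsion free.

We have $H^2(W)=\pi^*L\oplus\Z[D_+]\oplus\Z[D_-]$. The classes $\pi^*y$, $[D_+]$ and $[D_-]$ restrict to $(y,y)$, $(-A_+,0)$ and $(0,-A_-)$. So the image of $\rho$ is the sum of the diagonal and $N_+\oplus N_-$, and
$$\operatorname{coker}\rho\cong L/(N_++N_-).$$
By Lemma \ref{lattice}(2) this group has rank 17. Since $M$ is primitive in $L$, its torsion subgroup is $M/(N_++N_-)$. Together with \eqref{h3} this gives
\begin{equation}\label{torsion}
|\operatorname{Tor}H^3(X)|=md .
\end{equation}

The source of $\rho$ has rank $(3+k)+24+3$, and its image has rank $44-17$. So $H^2(X_0)$ has rank $k+3$, and \eqref{h2} gives $b_2(X)=k+1$.

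The Euler characteristics of the blocks are $e(Y_\pm)=8$ and $e(W)=48+e(C)=48-C^2$. The four ends are replaced by circle bundles, which have Euler characteristic zero. Hence
$$e(X)=8+8+(48-C^2)-4\cdot24=-64j^2+32k-224 .$$
It follows that
$$b_3(X)=2+2b_2(X)-e(X)=64j^2-30k+228 .$$
By \eqref{torsion}, different values of $d$ give different homotopy types. This proves part (1).

\subsection{The case $b_2=1$}

Let $k=0$ and $p\geq3j^2+4$. Then $H^2(Y_\pm)=N_\pm$. An element of $H^2(X_0)$ is a triple
$$\big(y-m_+A_+,\ \ \pi^*y+m_+[D_+]+m_-[D_-],\ \ y-m_-A_-\big),$$
where $m_\pm\in\Z$ and $y\in N_+\cap N_-=\Z w$.

The triples with $y=0$ are combinations of the classes of the ends, so their pull-backs vanish on each of the three pieces of $X$. The gluing hypersurfaces are circle bundles over a K3 surface with nonzero Euler class, so their first cohomology vanishes. By Mayer--Vietoris these pull-backs are zero in $H^2(X)$.

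Hence $H^2(X)$ is generated by $\lambda=q^*(w,\pi^*w,w)$. The cube of $\pi^*w$ is zero, and the cube of $w=(p,2,1)$ on $(\PP^1)^3$ is $12p$. Therefore $\int_X\lambda^3=24p$.

It remains to show that, for fixed $j$ and $p$, only finitely many values of $d$ give a manifold with the homotopy type of a compact K\"ahler manifold $Z$. Since $b_2(Z)=1$, such a $Z$ is a projective threefold. It has an ample class $\lambda_Z$ generating $H^2(Z)$, with $\lambda_Z^3=24p$. Write $K_Z=l\lambda_Z$.

If $l<0$, then $Z$ is Fano and $l\geq-4$. If $l>0$, Yau's inequality \cite{Ya} and the Riemann--Roch formula give
$$24p\,l^3=K_Z^3\leq\tfrac83K_Z\cdot c_2(Z)=-64\chi(\mathcal O_Z)=64\big(h^{3,0}(Z)-1\big)\leq32\,b_3(X).$$
So $\lambda_Z^3$ and $K_Z\cdot\lambda_Z^2$ take finitely many values as $d$ varies.

By the theorem of Koll\'ar and Matsusaka \cite{KM} and Matsusaka's big theorem, smooth polarized threefolds with these two numbers fixed form finitely many deformation types. Thus the order of $\operatorname{Tor}H^3(Z)$ is bounded, and by \eqref{torsion} so is $d$. This proves part (2). \qed

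\section{Table of examples}

Table \ref{examples} lists the first families with $b_2=1$. For each row and each admissible $p$, all but finitely many values of $d$ give a manifold which is not homotopy equivalent to a compact K\"ahler manifold.

Since $b_1=0$ and $b_2=1$, these manifolds satisfy the hard Lefschetz property. Their Tseng--Yau cohomology is therefore isomorphic to their de Rham cohomology \cite{TY}. The column $\frac12b_3-1$ gives the value of $h^{2,1}$ for a Calabi--Yau threefold with the same Betti numbers.

\begin{table}[ht]
\caption{Simply connected type IIA manifolds with $b_2=1$}\label{examples}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|l|}
\hline
$j$ & $b_3$ & $e(X)$ & $\frac12b_3-1$ & $\int_X\lambda^3$\\
\hline
$1$ & $292$ & $-288$ & $145$ & $24p,\ p\geq7$\\
$2$ & $484$ & $-480$ & $241$ & $24p,\ p\geq16$\\
$3$ & $804$ & $-800$ & $401$ & $24p,\ p\geq31$\\
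$4$ & $1252$ & $-1248$ & $625$ & $24p,\ p\geq52$\\
\hline
$j$ & $64j^2+228$ & $-64j^2-224$ & $32j^2+113$ & $24p,\ p\geq3j^2+4$\\
\hline
\end{tabular}
\end{table}

\end{document}
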